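\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title[A short derivation of the Aggregation Equation]{A short
derivation of the Aggregation Equation: Mean-Field Limit for singular
potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Choi and Hauray on
the mean-field limit for the aggregation equation with potentials less
singular than the Newtonian one. Earlier proofs weigh a transport
distance against the minimal distance between particles at every time.
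Here this is done only for the initial data. The dynamics is handled
by two linear Gronwall estimates, one of which is Dobrushin's, and a
continuity argument. The proof needs less from the initial particles
than the theorem assumes, and as a result the propagation of chaos
follows from Chebyshev's inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Swarms of insects, schools of fish and colonies of cells are often
modelled by many individuals that attract or repel each other through
a pair potential $W$. If inertia is neglected, the positions solve a
first order system of ODEs, and a large population is expected to
follow a nonlocal continuity equation, the aggregation equation
\cite{ME,TBL,BLR}. To justify this passage is to prove the mean-field
limit. For Lipschitz forces the answer is classical \cite{BH,Dob}:
Dobrushin showed that solutions depend in a Lipschitz way on their
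initial data in the Wasserstein distance $d_1$, see also \cite{Gol}.

Forces of size $|x|^{-\alpha}$ are more delicate, since particles may
collide. Hauray \cite{Hau} treated Euler-like equations with such
forces by following two quantities in time: the distance $d_\infty$
between the empirical measure and the limit, and the minimal distance
between particles. Carrillo, Choi and Hauray \cite[Theorem 3.1]{CCH}
obtained in this way the mean-field limit for $L^p$ solutions of the
aggregation equation, with arbitrary masses and no sign condition on
the potential. They differentiate $d_\infty$ along optimal maps, whose
existence comes from \cite{CDJ}, and arrive at a coupled system of
nonlinear differential inequalities for the two quantities.

The closest later work is that of H\"ofer and Schubert
\cite{HS21,HS23,HS25}, written for equal masses. They reorganized
Hauray's method around the singular sum
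\[
S(t)=\max_i\sum_{j\neq i}\frac{m_j}{|X_i(t)-X_j(t)|^{1+\alpha}},
\]
and extended it to Wasserstein distances of finite order. A bound on
$S$ controls the growth of the transport distance and the decay of the
distances between particles. To recover the bound on $S$, they use an
interpolation estimate between these two quantities at time $t$, see
\cite[Lemma 2.3]{HS23}. Other methods reach stronger singularities, but
under assumptions on the structure of the force that are absent from
\cite{CCH}. These are the modulated energy method \cite{Due,Ser,NRS},
the duality method \cite{BDJ}, and the multiscale method of Nguyen and
Serfaty \cite{NS}. The last one also propagates a singular sum, cut
off at the scale $N^{-1/d}$.

Our purpose is to prove the theorem of \cite{CCH} with no such
interpolation at positive times. We sort the neighbours of each
particle once and for all, according to whether their \emph{initial}
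distance to it exceeds a radius $r$ that \emph{does not depend on
$N$}. While $S$ is bounded, distances shrink at most by a fixed
factor. The close neighbours therefore contribute to $S$ at most a
fixed multiple of what they contributed initially, which is small. The
other neighbours stay away from the singularity, so they only see a
fixed Lipschitz kernel, and Dobrushin's estimate compares them with the
continuum solution. Thus neither $d_\infty$ nor the minimal distance
has to be followed in time, no optimal map or plan is needed, and all
differential inequalities are linear. The use of $S$ and the two
estimates it controls are taken from the works above. To our knowledge,
the way of closing the argument is new.

Section \ref{sec-tools} gathers the few tools that we need. Section
\ref{sec-mf} contains the theorem and its proof, together with the
weaker condition on the initial particles under which the proof works.
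In Section \ref{sec-chaos} we check this condition for independent
initial positions, which recovers and extends the propagation of chaos
result of \cite{CCH}.

\section{The Dobrushin framework}\label{sec-tools}

\subsection{Transport distances and characteristics}
A plan between two probability measures $\mu,\nu$ on $\R^d$ is a
probability measure $\gamma$ on $\R^d\times\R^d$ with marginals $\mu$
and $\nu$. Taking the infimum over all plans, one sets
\[
d_1(\mu,\nu):=\inf_\gamma\int|x-y|\,d\gamma,\qquad
d_\infty(\mu,\nu):=\inf_\gamma\big\||x-y|\big\|_{L^\infty(\gamma)} .
\]
We write $\mathcal P_1(\R^d)$ for the probability measures with finite
first moment, endowed with $d_1$, and $B(x,\ell)$ for the closed ball
of radius $\ell$. The definitions give at once $d_1\le d_\infty$ and
\begin{gather}
\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big|
\le \Lip(\varphi)\,d_1(\mu,\nu),\label{lip}\\
\mu\big(B(x,\ell)\big)\le
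\nu\big(B(x,\ell+d_\infty(\mu,\nu))\big).\label{balls}
\end{gather}
In particular, convergence in $d_1$ implies weak-$*$ convergence.

We will use the method of characteristics for the \emph{linear}
continuity equation \cite[Proposition 8.1.8]{AGS}. Let $u$ be a bounded
Borel vector field on $[0,T]\times\R^d$, Lipschitz in $x$ uniformly in
$t$, and let $\Psi_t$ be its flow. If
$\rho\in\mathcal C([0,T],\mathcal P_1(\R^d))$ solves
$\partial_t\rho+\nabla\cdot(\rho u)=0$ in the sense of distributions,
then $\rho(t)$ is the image of $\rho(0)$ under $\Psi_t$:
\begin{equation}\label{char}
\rho(t)=\Psi_t\#\rho(0),\qquad t\in[0,T].
\end{equation}

\subsection{A substitute for the Lipschitz condition}
Let $\alpha\ge0$. The potential $W$ is twice differentiable away from
the origin, and
\begin{equation}\label{assum-W}
|\nabla W(x)|\le\frac{C_W}{|x|^{\alpha}},\qquad
|D^2W(x)|\le\frac{C_W}{|x|^{1+\alpha}},\qquad x\neq0 .
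\end{equation}
We set $s:=1+\alpha$ and
\[
K(x):=-\nabla W(x),\quad k(x):=|x|^{-s}\quad\mbox{for }x\ne0,
\qquad K(0):=0,\quad k(0):=0 .
\]
Away from the origin the next inequality is the one used in
\cite{Hau,CCH}. With our conventions it also holds at the origin, as
in \cite{HS25}, so that self-interactions need no special care.

\begin{lemma}\label{lem-K}
With $c:=2^sC_W$, we have for all $a,b\in\R^d$
\begin{equation}\label{key}
|K(a)-K(b)|\le c\,|a-b|\,\big(k(a)+k(b)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|b|\le|a|$ and $a\neq0$. If $|a-b|\le|a|/2$, all points
of the segment $[a,b]$ have norm at least $|a|/2$, and the mean value
inequality gives the bound $c\,|a-b|\,k(a)$. Otherwise
$|b|\le|a|<2|a-b|$, and we apply $|K(x)|\le C_W|x|k(x)$ to $x=a$ and to
$x=b$.
\end{proof}

\section{Mean-Field Limit for singular potentials}\label{sec-mf}

We consider the aggregation equation
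\begin{equation}\label{agg}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u=K*\rho,\qquad
\rho(0)=\rho^0,
\end{equation}
and the particle system
\begin{equation}\label{part}
\dot X_i=\sum_{j\ne i}m_jK(X_i-X_j),\qquad X_i(0)=X_i^0,\qquad
i=1,\dots,N .
\end{equation}
The initial positions are distinct, and the masses are positive with
$\sum_im_i=1$. Both may depend on $N$. The empirical measure is
$\mu_N(t):=\sum_im_i\delta_{X_i(t)}$, with $\mu_N^0:=\mu_N(0)$. As in
\cite{CCH}, we write
\[
\eta^0:=d_\infty(\mu_N^0,\rho^0),\qquad
\eta_m^0:=\min_{i\ne j}|X_i^0-X_j^0|,
\]
we let $p'$ be the exponent conjugate to $p$, and $\|\rho\|$ the norm of
$\rho$ in $L^\infty(0,T;L^1\cap L^p)$. The following is
\cite[Theorem 3.1]{CCH}, with the estimates \eqref{concl} added to the
statement.

\begin{theorem}\label{main}
Let $1<p\le\infty$ and $0\le\alpha<-1+d/p'$, and let $W$ satisfy
\eqref{assum-W}. Let
\[
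\rho\in L^\infty(0,T;(L^1\cap L^p)(\R^d))\cap
\mathcal C([0,T],\mathcal P_1(\R^d))
\]
be a solution to \eqref{agg} with
$\rho^0\in(\mathcal P_1\cap L^p)(\R^d)$. Assume that
\begin{equation}\label{ini}
\eta^0\to0\quad\mbox{and}\quad
\frac{(\eta^0)^{d/p'}}{(\eta_m^0)^{1+\alpha}}\to0
\quad\mbox{as}\quad N\to\infty .
\end{equation}
Then for $N$ large enough, \eqref{part} has a unique solution on
$[0,T]$, without collisions, and
\begin{equation}\label{concl}
|X_i(t)-X_j(t)|\ge e^{-Lt}|X_i^0-X_j^0|,\qquad
d_1(\mu_N(t),\rho(t))\le e^{Lt}d_1(\mu_N^0,\rho^0)
\end{equation}
for all $i,j$ and $t\in[0,T]$, where $L$ does not depend on $N$. In
particular, $\mu_N(t)\rightharpoonup\rho(t)$ weakly-$*$ as measures for
every $t\in[0,T]$.
\end{theorem}

\begin{proof}
By weak lower semicontinuity, $\|\rho(t)\|_p\le\|\rho\|$ for every $t$.
Since $sp'<d$, H\"older's inequality gives
\[
M:=\sup_{t\in[0,T],\,x\in\R^d}(k*\rho(t))(x)
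\le1+\|k\|_{L^{p'}(B(0,1))}\|\rho\|<\infty .
\]
The field $u$ is then bounded, because $|K|\le C_W(1+k)$, and it is
$2cM$-Lipschitz in $x$ by \eqref{key}. Hence \eqref{char} holds. We fix
\[
L:=2c(2M+1),\qquad\lambda:=e^{LT}.
\]
Let $[0,T_N)$ be the maximal interval on which \eqref{part} has a
solution without collisions, unique by the Cauchy-Lipschitz theorem. We
introduce the discrete counterpart of $M$, and the part of it that is
initially due to close neighbours:
\[
S(t):=\max_i\sum_{j}m_j\,k\big(X_i(t)-X_j(t)\big),\qquad
\omega_N(r):=\max_i\sum_{j:\,|X_i^0-X_j^0|\le r}m_j\,k(X_i^0-X_j^0).
\]
The proof has three steps.
\begin{itemize}
\item In Step A, the only one that uses \eqref{ini}, we find $r>0$ such
that for all large $N$
\begin{equation}\label{crit}
\omega_N(r)+s\,r^{-s-1}d_1(\mu_N^0,\rho^0)<\lambda^{-s-2}.
\end{equation}
\item In Step B, we show that \eqref{concl} holds as long as
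$S\le M+1$.
\item In Step C, we deduce from \eqref{crit} that $S$ never reaches
$M+1$.
\end{itemize}

\medskip
\textbf{Step A.-} Set $q:=d/p'$, so that $0<s<q$. By \eqref{balls} and
H\"older's inequality,
\[
\mu_N^0\big(B(x,\ell)\big)\le C\big(\ell^q+(\eta^0)^q\big),
\]
where $C$ denotes constants depending only on $d,p,\alpha$ and
$\|\rho\|$. We split the sum in $\omega_N(r)$ into the shells
$\ell_n/2<|X_i^0-X_j^0|\le\ell_n$, with $\ell_n=2^{-n}r$ and $n\ge0$. A
shell is empty unless $\ell_n\ge\eta_m^0$. Summing two geometric
series, we get
\[
\omega_N(r)\le C\sum_{n:\,\ell_n\ge\eta_m^0}
\frac{\ell_n^q+(\eta^0)^q}{\ell_n^s}
\le C\,r^{q-s}+C\,\frac{(\eta^0)^q}{(\eta_m^0)^s}.
\]
Fix $r$ such that $Cr^{q-s}<\lambda^{-s-2}$. Since
$d_1(\mu_N^0,\rho^0)\le\eta^0$, assumption \eqref{ini} gives
\eqref{crit} for $N$ large enough.

\medskip
\textbf{Step B.-} Let $t\in[0,T]\cap[0,T_N)$ be such that $S\le M+1$ on
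$[0,t)$. On that interval, \eqref{key} gives
\[
|\dot X_i-\dot X_j|\le\sum_{l}m_l\,|K(X_i-X_l)-K(X_j-X_l)|
\le2cS\,|X_i-X_j|\le L\,|X_i-X_j|,
\]
and the first inequality in \eqref{concl} follows at time $t$.

For the second one we follow Dobrushin. Take any plan $\gamma$ between
$\mu_N^0$ and $\rho^0$. For $z=(X_i^0,y)$, set $X_\tau(z):=X_i(\tau)$
and $Y_\tau(z):=\Psi_\tau(y)$. By \eqref{char}, the laws of $X_\tau$
and $Y_\tau$ under $\gamma$ are $\mu_N(\tau)$ and $\rho(\tau)$, so
\[
\dot X_\tau(z)=\int K\big(X_\tau(z)-X_\tau(z')\big)\,d\gamma(z'),\qquad
\dot Y_\tau(z)=\int K\big(Y_\tau(z)-Y_\tau(z')\big)\,d\gamma(z').
\]
By \eqref{key}, the distance $D_\tau:=|X_\tau-Y_\tau|$ satisfies, for
$0\le\sigma\le t$,
\begin{equation}\label{pointwise}
D_\sigma(z)\le D_0(z)+c\int_0^\sigma\!\!\int
\big(D_\tau(z)+D_\tau(z')\big)\,h_\tau(z,z')\,d\gamma(z')\,d\tau,
\end{equation}
where
$h_\tau(z,z'):=k(X_\tau(z)-X_\tau(z'))+k(Y_\tau(z)-Y_\tau(z'))$. This
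kernel is symmetric, and
$\int h_\tau(z,z')\,d\gamma(z')\le S(\tau)+M\le2M+1$ for $\tau<t$.
Integrating \eqref{pointwise} in $z$, we obtain
\[
\int D_\sigma\,d\gamma\le\int D_0\,d\gamma
+L\int_0^\sigma\!\!\int D_\tau\,d\gamma\,d\tau .
\]
These integrals are bounded on $[0,t]$, because $\rho^0$ has a finite
first moment and the velocities are bounded. Gronwall's lemma gives
$d_1(\mu_N(t),\rho(t))\le e^{Lt}\int D_0\,d\gamma$, and we take the
infimum over $\gamma$.

\medskip
\textbf{Step C.-} Assume \eqref{crit}, let $t$ be as in Step B, and fix
$i$. By the first inequality in \eqref{concl}, the indices $j$ with
$|X_i^0-X_j^0|\le r$ contribute at most $\lambda^s\omega_N(r)$ to the
sum defining $S(t)$. For the other indices we have
$|X_i(t)-X_j(t)|\ge r/\lambda$, so that $k$ can be replaced by
\[
\varphi(x):=\max(|x|,r/\lambda)^{-s},\qquad
\Lip(\varphi)=s\,(\lambda/r)^{s+1}.
\]
As $\varphi\le k$ almost everywhere, $\varphi*\rho(t)\le M$. By
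\eqref{lip} and the second inequality in \eqref{concl}, the
contribution of these indices is at most
\[
(\varphi*\mu_N(t))(X_i(t))\le
M+s\,(\lambda/r)^{s+1}\lambda\,d_1(\mu_N^0,\rho^0).
\]
Adding the two contributions and using \eqref{crit}, we find
\[
S(t)\le M+\lambda^{s+2}\big(\omega_N(r)
+s\,r^{-s-1}d_1(\mu_N^0,\rho^0)\big)<M+1 .
\]
Therefore there is no first time in $[0,T]\cap[0,T_N)$ at which the
continuous function $S$ is at least $M+1$. (This includes $t=0$, where
the hypothesis of Step B is empty.) So $S<M+1$ and \eqref{concl} hold
on all of $[0,T]\cap[0,T_N)$. On this interval the particles keep a
positive distance from each other and have bounded velocities. If
$T_N\le T$, the solution could then be continued past $T_N$. Hence
$T_N>T$, and the theorem is proved.
\end{proof}

\begin{remark}
The proof in \cite{CCH} also yields a rate in $d_\infty$. This is not
lost here. Taking the $L^\infty(\gamma)$ norm in \eqref{pointwise},
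instead of integrating, gives
$d_\infty(\mu_N(t),\rho(t))\le e^{Lt}\eta^0$ on $[0,T]$.
\end{remark}

Steps B and C use nothing about the initial particles other than
\eqref{crit}. We have thus also proved the following statement, in
which neither $\eta^0$ nor $\eta_m^0$ appears.

\begin{corollary}\label{cor}
Let $W$ and $\rho$ be as in Theorem \ref{main}. If $N$ distinct initial
positions and their masses satisfy \eqref{crit} for some $r>0$, then
there is no collision on $[0,T]$ and \eqref{concl} holds. In
particular, assumption \eqref{ini} can be replaced by
\[
\lim_{N\to\infty}d_1(\mu_N^0,\rho^0)=0\qquad\mbox{and}\qquad
\lim_{r\to0}\,\limsup_{N\to\infty}\,\omega_N(r)=0 .
\]
\end{corollary}

\section{Propagation of chaos}\label{sec-chaos}

We now draw the initial positions at random. In
\cite[Section 5]{CCH} this case requires an intermediate solution with
smoothed initial data, a lower bound on $\eta_m^0$, and a large
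deviation estimate for an $L^p$ norm. Condition \eqref{crit} involves
only averages of independent variables, and a second moment is enough
to check it.

\begin{theorem}\label{chaos}
Let $W$ and $\rho$ be as in Theorem \ref{main}, and assume in addition
that $1+\alpha<d/2$. Let $m_i=1/N$, and let the $X_i^0$ be independent
with law $\rho^0$. Then, with probability tending to $1$ as
$N\to\infty$, there is no collision on $[0,T]$ and \eqref{concl} holds.
In particular, $\sup_{t\in[0,T]}d_1(\mu_N(t),\rho(t))\to0$ in
probability.
\end{theorem}

\begin{proof}
The initial positions are almost surely distinct. By the law of large
numbers, almost surely $\mu_N^0$ converges weakly to $\rho^0$ and the
first moments converge, that is, $d_1(\mu_N^0,\rho^0)\to0$
\cite[Theorem 7.12]{Vil}.

Let $\bar p:=\min(p,2)$. Then $\rho^0\in L^{\bar p}$ and
$s\bar p\,'<d$, so
\[
\theta(r):=\|\rho^0\|_{\bar p}\,\|k\|_{L^{\bar p'}(B(0,r))}\to0
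\quad\mbox{as}\quad r\to0 .
\]
Set $Z_{ij}:=k(X_i^0-X_j^0)\mathbf 1_{\{|X_i^0-X_j^0|\le r\}}$ for
$i\neq j$. H\"older's inequality, and Young's convolution inequality
with exponents $(\bar p,\bar p\,'/2,\bar p)$, give
\[
\EE\big[Z_{ij}\,\big|\,X_i^0\big]\le\theta(r),\qquad
\EE\big[Z_{ij}^2\big]\le\theta(r)^2 .
\]
Let $\e:=\lambda^{-s-2}/3$, and take $r$ so small that
$\theta(r)\le\e$. Given $X_i^0$, the variables $Z_{ij}$, $j\ne i$, are
independent. We apply Chebyshev's inequality conditionally on $X_i^0$
and sum over $i$:
\[
\PP\big(\omega_N(r)>2\e\big)
\le\sum_{i=1}^N\PP\Big(\frac1N\sum_{j\ne i}Z_{ij}>2\e\Big)
\le N\,\frac{(N-1)\,\theta(r)^2}{N^2\e^2}\le\frac{\theta(r)^2}{\e^2}.
\]
By Corollary \ref{cor}, the probability that a collision occurs or that
\eqref{concl} fails is at most
\[
\frac{\theta(r)^2}{\e^2}
+\PP\big(s\,r^{-s-1}d_1(\mu_N^0,\rho^0)\ge\e\big).
\]
We let $N\to\infty$, and then $r\to0$.
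\end{proof}

\begin{remark}
Theorem \ref{chaos} contains \cite[Theorem 5.1]{CCH}. That result
assumes that $\rho^0$ has compact support and that
$(1+\alpha)p'<\frac{p-1}{2p-1}\,d$, which implies
$1+\alpha<\min(d/p',d/2)$ and $d\ge3$. In that setting
$\EE\,d_1(\mu_N^0,\rho^0)\le CN^{-1/d}$ by \cite[Theorem 1]{FG}. With
\eqref{concl} and Markov's inequality, this gives the rate
$N^{-\kappa/d}$ in probability for every $\kappa<1$, as in \cite{CCH}.
For $p=\infty$ our range $\alpha<d/2-1$ is that of \cite{Hau,CCH}. For
finite $p$ it improves on \cite{CCH}: when $d=3$, we allow all
$\alpha<1/2$ as soon as $p\ge2$. Stronger singularities can be treated
if the force has more structure, see \cite{Ser,BDJ,HS25}.
\end{remark}

\end{document}
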